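\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\g}{\mathsf g}
\title{Which Floyd functions satisfy the Ancona inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the inequality of Gekhtman, Gerasimov, Potyagailo and Yang between the Green and Floyd metrics of a finitely generated group. Below the spectral radius we prove it, with an optimal error term, for every Floyd function $f$ and every measure with a large enough exponential moment. At the spectral radius, for symmetric measures, its validity depends on $f=e^{-\varphi}$, and the transition occurs where $\varphi\circ\varphi$ is close to the logarithm. It holds for all stretched exponential $f$. For each polynomial $f$ it fails for a finitely supported symmetric walk on some group.
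\end{abstract}
\maketitle

\section{Introduction}

On a hyperbolic group the Green function of a finitely supported random walk is almost multiplicative along geodesics \cite{An}. Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} found a version of this fact for all finitely generated groups, in which the Floyd metric measures how well one point separates two others. This paper is about the range of validity of their inequality.

Let $G$ be a nonamenable group with identity $o$ and a finite symmetric generating set $S$. (Amenable groups have at most two Floyd boundary points.) Let $\mu$ be a probability measure whose support generates $G$ as a semigroup. Put
\[
\G_r(x,y)=\sum_{n\ge0}r^n\mu^{*n}(x^{-1}y),\qquad d_r(x,y)=-\log\frac{\G_r(x,y)}{\G_r(o,o)},
\]
and let $R$ be the radius of convergence, the inverse of the spectral radius. Thus $d_1$ is the Green metric. For a Floyd function $f$ let $\delta^f_z$ be the Floyd metric based at $z$ (see Section 3). The inequality in question is
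\begin{equation}\label{AF}
d_r(x,z)+d_r(z,y)\le d_r(x,y)+A\bigl(\delta^f_z(x,y)\bigr)\qquad(x,y,z\in G,\ x\neq y),
\end{equation}
where $A$ is a nonincreasing real function on $(0,\infty)$.

For $r=1$, it is proved in \cite[Theorem 1.1]{GGPY} when $\mu$ has finite support, and when $\mu$ has superexponential moment and $t^{2+\alpha}f(t)\to0$ for some $\alpha>0$. Dussaule and Gekhtman \cite{DG} proved it uniformly up to $r=R$ when $\mu$ is symmetric with finite support and $f$ is exponential. For hyperbolic groups the corresponding results at $R$ are due to Gou\"ezel and Lalley \cite{GL,G1,G2}. Related inequalities for $r=1$ along Morse geodesics appear in \cite{CDG,LY}.

Fix $L\ge\log(|S|+1)$ such that every $s\in S$ satisfies $\mu^{*k}(s)\ge e^{-L}$ for some $k$. Our moment condition is
\begin{equation}\tag{M}\label{M}
\sum_g\mu(g)e^{16L|g|}<\infty .
\end{equation}
It is weaker than a superexponential moment. An arbitrary exponential moment would not suffice \cite{G2}. Write
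\[
F(t)=\int_t^\infty f,\qquad F^{-1}(s)=\inf\{t\ge0:F(t)\le s\},\qquad \varphi=\log(1/f).
\]

\begin{theorem}\label{below}
Assume \eqref{M}. Let $f$ be any Floyd function and let $1\le r_0<R$. There is $C$ such that \eqref{AF} holds for all $r\in[1,r_0]$ with $A(\delta)=C\bigl(1+F^{-1}(\delta/C)\bigr)$.
\end{theorem}

This removes the decay hypothesis on $f$ from \cite{GGPY}. The error term is optimal up to the value of $C$. Indeed, for the simple random walk on a free group, two distant points with Gromov product $n$ at $z$ show that $A(F(n))\ge 2n\log3$.

It is natural to hope that, for symmetric measures, the same holds up to $r=R$. Our main result says that this is false, and locates the threshold.

\begin{theorem}\label{main}
Let $f=e^{-\varphi}$ be a Floyd function.
\begin{itemize}
\item[a)] Suppose that $\varphi(c\varphi(t))/\log t\to\infty$ as $t\to\infty$, for every $c>0$. Then for every $G$ and every symmetric $\mu$ satisfying \eqref{M}, inequality \eqref{AF} holds for all $r\in[1,R]$ with one function $A$.
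\item[b)] Suppose that $\varphi(\varphi(t)^8)/\log t\to0$. Then there are a group $G$, a finite generating set $S$ and a symmetric measure $\mu$ with support $S$ such that \eqref{AF} fails at $r=R$ for every $A$.
\end{itemize}
\end{theorem}

Part a) applies when $\varphi(t)$ is eventually $t^\alpha$ or $\exp((\log t)^\alpha)$ with $0<\alpha\le1$. Part b) applies when it is eventually $(\log t)^\beta$ or $\exp((\log\log t)^\beta)$ with $\beta>1$. It also applies to every polynomial $f$, including Floyd's function $1/(1+t^2)$ \cite{Fl}. Functions satisfying neither hypothesis are left undecided.

The covering theorem of \cite{GGPY} extends accordingly.

\begin{corollary}\label{cover}
In the situation of Theorem \ref{below} or Theorem \ref{main}.a, the identity of $G$ extends to a continuous equivariant surjection from the $r$-Martin compactification onto the Floyd compactification. Each conical point has exactly one preimage.
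\end{corollary}

We do not know whether such a map exists at $r=R$ in the examples of part b).

The positive results use the decomposition at first and last visits from \cite{GGPY}. Part a) also uses Gou\"ezel's random barriers \cite{G1}, taken to be Floyd level sets as in \cite{DG}, with estimates fine enough for subexponential $f$. In part b) the walk is spectrally degenerate along a subgroup $\Z^5$, a phenomenon known for free products \cite{Ca,CG}. The group is assembled from relators in the spirit of Rips \cite{Ri} and from a variant of the horoballs of \cite{GM}. Lemma \ref{cycles} is an analogue of Osin's estimate for isolated components \cite{Os}.

\section{Random walks on groups}

We write $|g|=d(o,g)$ for the word length and $B_n$ for the closed ball of radius $n$ about $o$. Then $|B_n|\le e^{Ln}$. Since $G$ is nonamenable, $R>1$ (Kesten, Day) and $\G_R(o,o)<\infty$ (Guivarc'h); see \cite[\S\S7, 12]{Wo}. Throughout, $1\le r\le R$, and constants $C,c>0$ do not depend on $r$. Sections 2--6 assume \eqref{M}.

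The choice of $L$ gives the \emph{Harnack inequality}: moving one argument of $\G_r$ by a distance $n$ changes its value by a factor at most $e^{Ln}$. Splitting at the first visit to a point shows that $d_r$ satisfies the triangle inequality.

A trajectory $(z_0,\dots,z_l)$ has weight $\prod_i r\mu(z_i^{-1}z_{i+1})$. Dividing the weights by $\G_r(x,y)$ gives a probability $P_{x,y}$ on trajectories from $x$ to $y$. Reversal carries it to the corresponding measure for $\check\mu(g)=\mu(g^{-1})$, which satisfies the same hypotheses as $\mu$.

Call a step from $a$ to $ag$ \emph{long} if $|g|>|a|/2$, and \emph{short} otherwise.

\begin{lemma}\label{long}
If $u,v\in B_{2m}$, the $P_{u,v}$-probability of making a long step from a point outside $B_m$ is at most $Ce^{-m/2}$.
\end{lemma}

\begin{proof}
The probability is at most the sum of $\G_r(u,a)\,r\mu(g)\,\G_r(ag,v)/\G_r(u,v)$ over $m<|a|<2|g|$. Here $d(u,a)\le6|g|$ and $d(u,ag)\le7|g|$, and each $g$ occurs with at most $e^{2L|g|}$ points $a$. By the Harnack inequality the sum is at most $C\sum_{|g|>m/2}\mu(g)e^{15L|g|}$. Now use \eqref{M} and $L\ge1$.
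\end{proof}

\section{Floyd metrics and a reduction to one scale}

A \emph{Floyd function} is a nonincreasing integrable $f:[0,\infty)\to(0,\infty)$ with $f(t)\le\kappa f(t+1)$ for some $\kappa$. We normalize $f(0)=1$. The path metric $\delta^f_z$ gives length $f(n)$ to each edge of the Cayley graph at distance $n$ from $z$. The completion $\overline G_f=G\sqcup\partial_fG$ is compact, and $G$ acts on it by homeomorphisms. For nonamenable $G$, either $\partial_fG$ is a point, or it is infinite and the action on it is minimal \cite{Ka}.

By equivariance it suffices to prove \eqref{AF} for $z=o$. We write $\delta=\delta^f_o$. Note that $tf(t)\le2F(t/2)$. For a short step,
\begin{equation}\label{short}
\delta(a,ag)\le|g|f(|a|/2)\le2F(|a|/4).
\end{equation}
We need a quantitative form of Karlsson's lemma \cite{Ka}.

\begin{lemma}\label{karl}
If $k\ge2$ and $\delta(x,y)>10F(k/2)$, then every geodesic from $x$ to $y$ meets $B_k$.
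\end{lemma}

\begin{proof}
Suppose a geodesic is at distance $n>k$ from $o$. On either side of a closest point, its edge number $i\ge0$ is at distance at least $\max(n,i-n)$ from $o$. So its Floyd length is at most $2(2nf(n)+F(n-1))\le10F(n/2)$.
\end{proof}

Given positive numbers $\eta(m)$, say that a trajectory $(z_0,\dots,z_l)$ \emph{$m$-drifts} if, for some $i$,
\[
z_0,\dots,z_{i-1}\notin B_m\quad\text{and}\quad\delta(z_0,z_i)>\eta(m).
\]

\begin{proposition}\label{chain}
Suppose that, for both $\mu$ and $\check\mu$,
\begin{equation}\label{drift}
P_{u,v}(\text{the trajectory $m$-drifts})\le Ce^{-m/2}\qquad(m\ge1,\ u,v\in B_{2m}).
\end{equation}
There is $n_0$ such that, if $n\ge n_0$ and $\delta(x,y)>2\sum_{j\ge0}\eta(2^jn)$, then
\[
d_r(x,o)+d_r(o,y)\le d_r(x,y)+3Ln+C'.
\]
\end{proposition}

\begin{proof}
Put $n_j=2^jn$. If a trajectory from $x$ to $y$ meets $B_{n_j}$, let $u_j$ and $v_j$ be its first and last points in that ball. Given $u_{j+1},v_{j+1}$, the part between these two visits has law $P_{u_{j+1},v_{j+1}}$. So, for large $n_0$, with probability at least $1/2$ there is no $j\ge0$ for which this part or its reverse $n_j$-drifts.

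Suppose such a trajectory misses $B_n$. Let $J\ge1$ be least such that it meets $B_{n_J}$. Then $\delta(u_J,v_J)\le\eta(n_{J-1})$. For $j\ge J$, both $\delta(u_{j+1},u_j)$ and $\delta(v_j,v_{j+1})$ are at most $\eta(n_j)$. Since $u_j=x$ and $v_j=y$ for large $j$, this contradicts the hypothesis on $\delta(x,y)$. Hence
\[
\G_r(x,y)\le2\sum_{a\in B_n}\G_r(x,a)\G_r(a,y)\le2e^{3Ln}\G_r(x,o)\G_r(o,y).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{below}}

Choose $\theta>0$ so small that
\[
\rho:=\frac{r_0}R+r_0\sum_g\mu(g)(e^{\theta|g|}-1)e^{L|g|}<1 .
\]
Let $u,v\in B_{2m}$ and $h=\G_R(\cdot,v)$. We have $R\sum_g\mu(g)h(ag)\le h(a)$. With the Harnack inequality this gives, for $r\le r_0$,
\[
\sum_g r\mu(g)e^{\theta|g|}h(ag)\le\rho\,h(a).
\]
Let $\Lambda=\sum_i d(z_i,z_{i+1})$ be the total size of the steps of a trajectory. Iterating the last inequality, we obtain
\[
\E_{u,v}\,e^{\theta\Lambda}\le\frac{h(u)}{(1-\rho)\,h(v)\,\G_r(u,v)}\le Ce^{8Lm}.
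\]
Thus $P_{u,v}(\Lambda>Km)\le Ce^{-m}$ for $K=(8L+1)/\theta$.

Put $\eta(m)=Kmf(m/2)$. By \eqref{short}, a trajectory that $m$-drifts has $\Lambda>Km$ or makes a long step from outside $B_m$. So \eqref{drift} follows from Lemma \ref{long}. Finally,
\[
\sum_{j\ge0}\eta(2^jn)\le4KF(n/4).
\]
Apply Proposition \ref{chain} with $n=n_0+\lceil4F^{-1}(\delta(x,y)/9K)\rceil$. \qed

\section{Proof of Theorem \ref{main}.a}

If $\partial_fG$ is a point, a lower bound for $\delta(x,y)$ bounds $\min(|x|,|y|)$, and \eqref{AF} follows from the Harnack inequality. So assume that $\partial_fG$ is infinite. Write $\G=\G_R$. The next lemma follows \cite{G1,DG}.

\begin{lemma}\label{sphere}
The sums $\sum_{|g|=n}\G(o,g)^2$ are bounded.
\end{lemma}

\begin{proof}
No point of $\overline G_f$ is fixed by $G$. By compactness there are a finite set $T\subset G$ and $c>0$ such that, for all $g,h\in G$, some $t\in T$ satisfies $\delta(g^{-1},th)\ge c$. By Lemma \ref{karl}, every geodesic from $o$ to $gth$ then passes within bounded distance of $g$. Thus $|gth|$ differs from $|g|+|h|$ by at most a constant $l$. Moreover, $gth$ and $|g|$ determine $(g,h)$ up to boundedly many choices. Also $\G_r(o,g)\G_r(o,h)\le C\G_r(o,gth)$.

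Put $b_n=\sum_{|g|=n}\G_r(o,g)^2$. The Harnack inequality gives $b_{n+1}\le Cb_n$, so the above yields $b_ib_j\le C_1b_{i+j-l}$ for $i+j\ge l$. Hence $b_{n+l}/C_1$ is supermultiplicative in $n$. For $r<R$, symmetry gives $\sum_nb_n=\sum_k(k+1)r^k\mu^{*k}(o)<\infty$. This forces $b_{n+l}\le C_1$ for $n\ge1$. Let $r\uparrow R$.
\end{proof}

We have $\varphi(t)\le(t+1)\log\kappa$. So the hypothesis, with $c$ small, implies $\varphi(t)/\log t\to\infty$. Hence $f^{1/2}$ is integrable and $F(t)\le Ce^{-\varphi(t)/2}$. For large $m$ put
\[
\varepsilon=F(m/10),\quad k=\frac{\varphi(m/10)}{2(L+\log\kappa)},\quad w=10F(k/2),\quad N=\lceil10Lm\rceil,
\]
and $\eta(m)=(3N+1)w$. Then $2\le k\le m/2$ and $w\ge c\kappa^{-k/2}$. Therefore
\begin{equation}\label{small}
e^{Lk}\varepsilon^2/w^2\le Ce^{-\varphi(m/10)/2}\longrightarrow0 .
\end{equation}
In particular $2\varepsilon<w$ for large $m$. The hypothesis also gives
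\[
\eta(m)\le Cme^{-\varphi(k/2)/2}\le1/m
\]
for large $m$. By Proposition \ref{chain} it remains to prove \eqref{drift}, and we may assume that $m$ is large.

Fix $u,v\in B_{2m}$ and put $\psi=\delta(u,\cdot)$. Let $\mathcal W$ be the total weight of the trajectories from $u$ to $v$ that $m$-drift and make no long step from outside $B_m$. Choose $t_1,\dots,t_N$ independently, with $t_l$ uniform in $[3lw,(3l+1)w]$. Put $M_l=0$ on $B_m$, and for $|a|>m$ put
\[
M_l(a)=\sum_{|g|\le|a|/2}R\mu(g)e^{L|g|}\,\mathbf 1\{\psi(a)\le t_l<\psi(ag)\}.
\]
By \eqref{short}, a short step from outside $B_m$ changes $\psi$ by less than $w$. So the trajectories in question cross $t_1,\dots,t_N$ for the first time by distinct short steps, in this order, each starting outside $B_m$. Cutting at these steps and using the Harnack inequality, we get
\[
\mathcal W\le\sum_{a_1,\dots,a_N}\G(u,a_1)M_1(a_1)\G(a_1,a_2)\cdots M_N(a_N)\G(a_N,v).
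\]
By Cauchy--Schwarz, $\mathcal W\le\prod_{l=0}^NT_l^{1/2}$, where
\[
T_0=\sum_a\G(u,a)^2M_1(a),\qquad T_N=\sum_aM_N(a)\G(a,v)^2,
\]
\[
T_l=\sum_{a,a'}M_l(a)\G(a,a')^2M_{l+1}(a')\qquad(0<l<N).
\]
The $T_l$ of even index are independent, and so are those of odd index. Another application of Cauchy--Schwarz gives $\mathcal W\le\prod_l(\E T_l)^{1/2}$.

By \eqref{short} and \eqref{M}, $\E M_l(a)\le Cf(|a|/2)/w$. So Lemma \ref{sphere} bounds $\E T_0$ and $\E T_N$ by $Ce^{4Lm}\varepsilon/w\le e^{4Lm}$.

Let $0<l<N$. A pair $a,a'$ contributing to $T_l$ satisfies $\delta(a,a')\ge\psi(a')-\psi(a)>w$. Fix a geodesic word for each $g\in G$, and follow the word for $g=a^{-1}a'$ from $a$. By Lemma \ref{karl} it meets $B_k$ at some point $x$. The distances $j=d(a,x)$ and $j'=d(x,a')$ exceed $m/2$, and satisfy $j\le2|a|$ and $j'\le2|a'|$. The triple $(g,j,x)$ determines $(a,a')$. Hence
\[
\E T_l\le\frac{C|B_k|}{w^2}\sum_{j,j'>m/2}f(j/4)f(j'/4)\sum_{|g|=j+j'}\G(o,g)^2\le\frac{Ce^{Lk}\varepsilon^2}{w^2}\le e^{-2},
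\]
by Lemma \ref{sphere} and \eqref{small}.

Thus $\mathcal W\le e^{4Lm-N+1}$. Since $\G_r(u,v)\ge e^{-4Lm}$, this and Lemma \ref{long} prove \eqref{drift}. \qed

\section{From the Martin boundary to the Floyd boundary}

We prove Corollary \ref{cover}, adapting \cite[Section 7]{GGPY}. A point $\alpha$ of the $r$-Martin boundary is a pointwise limit $K_\alpha$ of kernels $\G_r(\cdot,y_n)/\G_r(o,y_n)$ with $|y_n|\to\infty$. By the Harnack inequality, \eqref{M} and dominated convergence, $K_\alpha$ is $r$-harmonic:
\[
K_\alpha(x)=r\sum_g\mu(g)K_\alpha(xg).
\]
A nonnegative $r$-harmonic function bounded by $C\G_r(\cdot,o)$ vanishes, because iterating this identity bounds it by the tails of the series for $C\G_r(\cdot,o)$.

Suppose that $y_n\to\alpha$, and also $y_n\to\xi$ in $\overline G_f$. By \eqref{AF},
\begin{equation}\label{ker}
K_\alpha(x)\le C_\epsilon\,\G_r(x,o)\qquad\text{whenever }\delta(x,\xi)\ge\epsilon .
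\end{equation}
If two different points $\xi$ arose from the same $\alpha$, such a bound would hold for all $x$, contradicting $K_\alpha(o)=1$. So $\xi=\pi(\alpha)$ is well defined. By compactness and the density of $G$, this extension of the identity is continuous, equivariant and onto.

By the Martin representation theorem \cite[\S24]{Wo}, $K_\alpha=\int K_\beta\,d\nu(\beta)$ for a probability measure $\nu$ carried by the minimal points. Let $D$ be a compact set of boundary points disjoint from $\pi^{-1}(\xi)$. Each $x\in G$ is uniformly far from $\xi$ or from $\pi(D)$. So \eqref{ker} gives $\int_DK_\beta\,d\nu\le C\G_r(\cdot,o)$, and $\nu(D)=0$. Hence every fibre contains a minimal point.

If $\xi$ is conical, there are $\epsilon>0$ and $z_i\in G$ such that, for each $x\in G$, we have $\delta^f_{z_i}(x,\xi)\ge\epsilon$ for all large $i$. Let $\pi(\alpha)=\xi$. By \eqref{AF} and the triangle inequality, $K_\alpha(x)$ is within a factor $C_\epsilon$ of $\G_r(x,z_i)/\G_r(o,z_i)$ for large $i$. So all kernels over $\xi$ are comparable. One of them is minimal, so they coincide. \qed

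\section{Proof of Theorem \ref{main}.b: geometric part}

We shall find points $x_n,y_n$ that stay Floyd-separated as seen from $o$, but are joined by a chain of long segments lying in cosets of $\Z^5$. At $r=R$ these segments will be very cheap for the walk.

The hypothesis implies $\varphi(t)\le t^{1/8}$ for large $t$, since $\varphi(t)>t^{1/8}$ gives $\varphi(\varphi(t)^8)\ge\varphi(t)>t^{1/8}$. Put $N_0=I_0=1$ and $J_0=0$. For $n\ge1$ put
\[
I_n=\lceil3\varphi(N_n^2)\rceil,\qquad J_n=\lceil\varphi(I_n^4)\rceil,
\]
where the integers $N_n$ grow so fast that $N_n\ge2N_{n-1}^2$, $I_n\ge2I_{n-1}$ and $J_n>J_{n-1}$. Then
\begin{equation}\label{par}
J_n^2\le CI_n,\qquad I_n\le CN_n^{1/4},\qquad J_n=o(\log N_n).
\end{equation}

\subsection*{The group}
Let $H=\Z^5$, with basis $a_1,\dots,a_5$ and supremum norm $\|\cdot\|$. Let $Q=\langle\p,\q\rangle\times\langle b\rangle$ be the product of a free group of rank two and $\Z$. Take further letters $s_0,s_1,\dots$.

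We define graphs called \emph{pieces}, whose oriented edges are marked by letters. An \emph{$s$-edge of level $k$} is an edge marked $s_k$. A \emph{segment of level $k$} is a path of three such edges.
\begin{itemize}
\item The square $U_k$, $k\ge0$, consists of one edge of level $k$ and a segment of level $k+1$.
\item The square $V_k$, $k\ge1$, consists of one edge of level $k$ and a segment of level $\lfloor k/2\rfloor$.
\item The \emph{tower} $T$ has floors $H\times\{n\}$, $n\ge0$. Floor $0$, the \emph{rim}, is the Cayley graph of $H$, with edges marked $a_i$. Its other edges are described next.
\end{itemize}
A segment of \emph{stage} $n$ in $T$ has level $J_n$. For $n\ge1$ and $h\in H$, join $(h,n)$
\begin{itemize}
\item to $(h+2^ja_i,n)$ by a segment of stage $n$, for $0\le j\le I_n$ and $1\le i\le5$;
\item to $(h+2^{I_n}a_1,n)$ by one edge of level $J_n$, also said to have stage $n$.
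\end{itemize}
Finally, join $(h,n-1)$ to $(h,n)$ by a \emph{vertical path}: a segment of stage $n-1$ followed by a segment of stage $n$.

The group $H$ acts freely on $T$. An \emph{orbit} means an $H$-orbit in $T$, or a single element in a square. The $s$-edges that are not in segments are called \emph{special}.

Give weight $I_n$ to the half-edges of segments of stage $n$, weight $0$ to those of the rim, and weight $1$ to all others. A \emph{corner} of a cycle is the pair of its half-edges at a vertex, and its weight is the sum of their weights. A simple cycle that uses an edge of a segment contains the whole segment. A simple cycle that uses a special edge contains some segment. It follows that
\begin{equation}\label{W}
\begin{gathered}
\text{in a simple cycle of a piece, each corner weighs}\\
\text{at most half as much as all the other corners together.}
\end{gathered}
\end{equation}

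Number the orbits of half-edges of $s$-edges by distinct positive integers. Use the odd ones for the squares, in order of $k$, and the even ones for $T$, in order of stage. A half-edge $\xi$ with number $j$ and weight $w$ gets the \emph{label}
\[
\lambda(\xi)=\p^j\q^w\p^{-j}.
\]
There is one exception: for the last half-edge of a vertical path ending on floor $n$, multiply this by $b^{-N_n}$. Half-edges of the rim have label $1$. An edge marked $s$, with initial half $\xi$ and terminal half $\xi'$, \emph{reads} $\lambda(\xi)s\lambda(\xi')^{-1}$.

Let $G$ be the quotient of the free product of $Q$ and the free group on the $s_k$ and $a_i$ by all words read along closed paths in pieces. The squares $V_k$ show that $G$ is generated by
\[
S=\{a_1,\dots,a_5,\p,\q,b,s_0\}^{\pm1}.
\]
Labels in $U_k$ and $V_k$ have length at most $C(k+1)$. Thus $|s_k|\le3|s_{\lfloor k/2\rfloor}|+Ck$, and so $|s_k|\le C(k+1)^2$. By \eqref{par}, an edge of stage $n$ reads an element of length at most $CI_n$, apart from the factor $b^{N_n}$.

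Every relator has exponent sum zero in $b$. So there is a homomorphism $\chi:G\to\Z$ with $\chi(b)=1$ that kills the other generators.

The vertical paths from floor $0$ to floor $n$ together read $\tau_nb^{N_n}$, where $|\tau_n|\le C(N_{n-1}+I_n)$. Consider the cycle that goes up to floor $n$, crosses a special edge, goes down and returns along the rim. Since $b$ is central in $Q$, it gives
\begin{equation}\label{conj}
b^{N_n}s_{J_n}b^{-N_n}=g_n\,a_1^{2^{I_n}}g_n',\qquad |g_n|,|g_n'|\le C(N_{n-1}+I_n).
\end{equation}

\subsection*{A tree of pieces}
Let $Y$ be the graph with vertex set $G/Q$ that has an edge from $gQ$ to $gsQ$ for each $g\in G$ and each letter $s=s_k$ or $a_i$. Call $g$ and $gs$ the \emph{feet} of this edge.

\begin{lemma}\label{tree}
The groups $Q$ and $H$ embed in $G$, and the following hold.
\begin{itemize}
\item[a)] Starting from any $s$-edge, $Y$ is built by attaching embedded copies of pieces one at a time, each along one $s$-edge or at one vertex. An edge of level $k$ lies in exactly one copy for each orbit of edges of level $k$ in the pieces. Each vertex of a copy has a position $g\in G$, and a half-edge $\xi$ there has foot $g\lambda(\xi)$. The rims of the copies of $T$ correspond to the left cosets of $H$.
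\item[b)] A simple cycle of $Y$ is cut by noncrossing $s$-edges into simple cycles $c_1,\dots,c_l$ lying in distinct copies. Let $W$ be the total weight of the corners of the $c_i$ at a vertex of the cycle. Then the feet of its two edges there differ by an element of $Q$ that can be written with $W$, and no fewer, letters $\q^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a model of $Y$. Let $\Theta$ be the bipartite graph whose nodes are the orbits $v$ of vertices of pieces and the ends $s_k^\pm$ of the letters. Each orbit $\xi$ of half-edges of $s$-edges joins the corresponding nodes $v$ and $s_k^\pm$. Let $\widetilde\Theta$ be the cover with nodes $Q\times\Theta^0$ in which $\xi$ joins $(g,v)$ to $(g\lambda(\xi),s_k^\pm)$. A nonbacktracking path reads a product of labels and their inverses in which consecutive labels have different numbers. No letter $\q$ cancels in such a product. So $\widetilde\Theta$ is a forest.

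A \emph{sheet} is built from one piece as follows. Along each $s$-edge, attach a new piece for every other orbit of edges of that level, and iterate. The \emph{link} of a vertex of a sheet is the incidence graph of the pieces and the ends of $s$-edges at that vertex. It is a tree covering a component of $\Theta$. So it is isomorphic over $\Theta$ to every component of $\widetilde\Theta$ above that component.

Take a sheet. At each vertex $u$, take a new copy $Q_u$ of $Q$ and identify the link of $u$ with a component of the corresponding copy of $\widetilde\Theta$. For every other component, attach a new sheet at $u$, by a vertex whose link we identify with that component. Repeat at all new vertices, and call the result $Y'$. A node $(g,v)$ gives the position $g$ of a piece at $u$, and a node $(g,s_k^\pm)$ gives the foot $g$ of an edge.

The graph $Y'$ is built by attachments as in a). We prove b) for $Y'$ by induction on the number of attachments. Suppose a simple cycle uses a new edge of the last copy without being contained in it. Then it enters and leaves that copy through the ends of the attaching edge, and we cut it along that edge. The corners of the resulting $c_i$ at a vertex form a nonbacktracking path in a link, which gives the count of letters $\q$.

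Let $Q$ act on $\Omega=\bigsqcup_uQ_u$ by right multiplication. Let each letter send the initial foot of an edge with that mark to its terminal foot. The letters act by bijections and the relators act trivially, so $G$ acts transitively on $\Omega$.

A word that fixes a point traces a closed path in $Y'$. If this path has an edge, it contains a backtrack or a simple cycle. By b) and the relators, the corresponding subword equals an element of $Q$ in $G$. By induction the whole word equals an element of $Q$, and $Q$ acts freely. Thus $\Omega$ is identified with $G$, and $Y'$ with $Y$.
\end{proof}

In particular $G$ is nonamenable.

\begin{proposition}\label{floyd}
There is $c>0$ such that $\delta(x,y)\ge c$ for all $x\in Q$ and $y\in s_0Q$.
\end{proposition}

\begin{proof}
We construct a function $\psi$ on $G/Q$ with $\psi(Q)=0$ and $\psi(s_0Q)=1$. Write $\omega(E)$ for its absolute variation along an edge $E$ of $Y$. It suffices to arrange that $\omega(E)\le Cf(|g|)$ for the feet $g$ of every edge $E$. Then $g\mapsto\psi(gQ)$ is Lipschitz for $\delta$.

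Build $Y$ from the edge $E_0$ with feet $o$ and $s_0$. On a copy attached at a vertex, let $\psi$ be constant. On a copy attached along an edge $E$, use the following rules.

(1) \emph{$E$ belongs to a segment of the new copy.} Make $\psi$ constant outside the two inner vertices of that segment, in such a way that its other two edges have variation $\omega(E)/2$.

(2) \emph{$E$ is the special edge of a square.} Interpolate linearly along the segment.

(3) \emph{$E$ is a special edge on floor $n$ of a tower.} Put $\ell=2^{I_n}$. After translating, $E$ joins $(0,n)$ to $(\ell a_1,n)$, where $\psi$ has values $\psi_0$ and $\psi_1$. Put $\psi=\psi_0$ on the floors above $n$. For $n'\le n$ put
\[
\psi(h,n')=\psi_0+(\psi_1-\psi_0)\max\bigl(0,\,1-\|h-\ell a_1\|/\ell\bigr).
\]
Interpolate linearly along the segments within floors. On each vertical path, put all the variation in the first segment, again linearly.

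Under rule (3), the new edges $E'$ with $\omega(E')>0$ lie over points $h$ with $\|h\|\le3\ell$. Each such point of floor $n$ is reached from $(0,n)$ through at most $CI_n$ segments. So these edges are of two kinds.
\begin{itemize}
\item[(3a)] $E'$ has stage $n$, and its feet are within $CI_n^2$ of those of $E$. Here $\omega(E')\le\omega(E)/3$, except that for special $E'$ we only have $\omega(E')\le\omega(E)$.
\item[(3b)] $E'$ lies on a lower floor, and its feet are within $CN_n$ of those of $E$. Here $\omega(E')\le2^{-I_n/2}\omega(E)$.
\end{itemize}

Suppose $\omega(E_*)=e^{-t}>0$. Then $E_*$ ends a chain of edges starting at $E_0$, in which each edge is produced from the preceding one by one of the rules. The variation never increases along the chain.

The variation is at least halved at every step, except when (3a) produces a special edge. The $J_n$ are distinct, so such an edge is special in no other tower, and the next step uses (1) or (2). Hence the chain has at most $C(1+t)$ steps.

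The level rises only under rule (2) for a square $U_k$. It then rises by one and the variation is divided by $3$. So every level in the chain is at most $t$.

Put $D(t)=\sup\{u\ge0:\varphi(u^2)\le t\}$. Then $D(t)\ge t^4$ for large $t$. We claim that each step moves the feet by at most $C(1+D(t))$.
\begin{itemize}
\item A step in a square moves them by at most $C(1+t)^2$.
\item A step of type (1) or (3a) at stage $n\ge1$ moves them by at most $CI_n^2$. Here $t\ge J_n\ge\varphi(I_n^4)$, so $I_n^2\le D(t)$. Steps at stage $0$ are bounded.
\item A step of type (3b) moves them by at most $CN_n$. Here $t\ge\frac12I_n\log2\ge\varphi(N_n^2)$, so $N_n\le D(t)$.
\end{itemize}

Thus a foot $g$ of $E_*$ satisfies $|g|\le C(1+t)(1+D(t))$. For large $t$ this is less than $D(t)^2$, so $\varphi(|g|)\le t$, that is, $\omega(E_*)\le f(|g|)$. For bounded $t$, the length $|g|$ is bounded.
\end{proof}

For a path $\gamma$ in the Cayley graph and a left coset $X$ of $H$, let $\theta_X(\gamma)\in\Z^5$ be the sum of the steps $a_i^{\pm1}$ that $\gamma$ makes in $X$. Let $q(\gamma)$ be the number of its steps $\q^{\pm1}$.

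\begin{lemma}\label{cycles}
Every closed path $\gamma$ satisfies $\sum_X\log(1+\|\theta_X(\gamma)\|)\le Cq(\gamma)$.
\end{lemma}

\begin{proof}
Let $c$ be a simple cycle in $T$, of total weight $W$, and let $\theta$ be the sum of its rim steps. If $\theta\ne0$, then $c$ contains a rim edge and its highest floor is some $n\ge1$. So it contains a segment of stage $n$, and $W\ge I_n$. The at most $W$ moves of $c$ within positive floors cancel $\theta$. Hence $\|\theta\|\le W2^W$. In all cases $\log(1+\|\theta\|)\le2W$.

Now use induction on the number of edges in the projection of $\gamma$ to $Y$. A backtrack in this projection can be deleted without changing the $\theta_X$ or increasing $q$.

Otherwise, some subpath $\gamma'$ projects to a simple cycle based at a vertex $u$. Decompose it by Lemma \ref{tree}.b. Let $W_u$ be the total weight of the corners at $u$, and $W'$ that of the other corners. By \eqref{W}, $W_u\le W'/2$. By Lemma \ref{tree}.b, $q(\gamma')\ge W'$, and $\gamma'$ can be replaced by a path in the coset $u$ with $W_u$ steps $\q^{\pm1}$.

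This replacement lowers $q$ by at least $W'/2$. By the first paragraph and subadditivity, it lowers the left side by at most $2(W_u+W')\le3W'$. So $C=6$ works.
\end{proof}

\section{End of the proof of Theorem \ref{main}.b: probabilistic part}

Call the generators $\p^{\pm1},\q^{\pm1},b^{\pm1},s_0^{\pm1}$ \emph{light}, and let $\mu'$ be uniform on them. Let $\mu_H$ be the simple random walk measure on $H$. We take
\[
\mu=\frac{\mu_H+\epsilon\mu'}{1+\epsilon}
\]
with $\epsilon>0$ small. Until $\epsilon$ is fixed, constants do not depend on it. Put $z=r/(1+\epsilon)$, now allowing any $r\geq0$, so that steps are weighted by $z\mu_H+z\epsilon\mu'$.

Consider words $h_0t_1h_1\cdots t_kh_k$ with $h_i\in H$ and $t_i$ light. Such a word has \emph{length} $k$. It is \emph{simple} if the cosets $X_i=h_0t_1\cdots h_{i-1}t_iH$, $0\le i\le k$, are distinct, where $X_0=H$.

\begin{lemma}\label{count}
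Each $x\in G$ is represented by at most $C^k$ simple words of length $k$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Fix one such word $\gamma_0$, and let $\gamma$ be another. View both as paths and put
\[
\theta_i=\theta_{X_i}(\gamma\gamma_0^{-1})=h_i-\theta_{X_i}(\gamma_0).
\]
The coset $X_i$ depends only on the letters preceding $h_i$. So the $t_i$ and the $\theta_i$ determine $\gamma$ recursively. By Lemma \ref{cycles}, $\sum_i\log(1+\|\theta_i\|)\le Ck$. The number of sequences satisfying this is at most
\begin{equation}\label{seq}
e^{6Ck}\Bigl(\sum_{h\in\Z^5}(1+\|h\|)^{-6}\Bigr)^{k+1}\le C_1^k .\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{degenerate}
If $\epsilon$ is small, then for all $x\in G$ and all large integers $\ell$,
\[
\G_R(o,x)\le Ce^{-|\chi(x)|},\qquad \G_R(o,a_1^\ell)\ge c\,\ell^{-15}.
\]
\end{proposition}

\begin{proof}
An \emph{excursion} is a trajectory from $o$ that starts with a light step and ends at its first return to $H$. For $n\le\infty$, let $\sigma_{n,z}(h)$ be the total weight of the excursions to $h$ with at most $n$ steps, and let $\Sigma_n(z)=\sum_h\sigma_{n,z}(h)$. Put
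\[
\nu_{n,z}=z\mu_H+\sigma_{n,z},\qquad \g_{n,z}=\sum_{j\ge0}\nu_{n,z}^{*j}.
\]
The measure $\nu_{n,z}$ on $H$ is symmetric, and $\g_{\infty,z}(h)=\G_r(o,h)$.

For finite $n$, $\Sigma_n$ is a polynomial with nonnegative coefficients. Let $z_n\le1$ be the positive solution of $z+\Sigma_n(z)=1$. Summing over all trajectories that start with a light step gives $\Sigma_n(1/2)\le2\epsilon$, so $z_n\ge1/2$. The Fourier transforms satisfy $1-\hat\nu_{n,z_n}\ge(1-\hat\mu_H)/2$. In dimension $5$ the function $(1-\hat\mu_H)^{-1}$ is square integrable. By Plancherel's theorem and monotonicity in $z$,
\begin{equation}\label{l2}
\|\g_{n,z}\|_2\le C_0\qquad(z\le z_n).
\end{equation}

We use the following \emph{last exit decomposition}. Follow a trajectory until its last visit to the current coset of $H$, take the next step, which is light, and repeat. This produces a simple word. The trajectories with at most $n$ steps that produce $h_0t_1\cdots t_kh_k$ have total weight at most $(z\epsilon)^k\prod_i\g_{n,z}(h_i)$.

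\smallskip
\emph{Step 1: $\Sigma_n'(z)\le1$ for $z\le z_n$.} For $x\notin H$, let $\mathsf e(x)$ be the weight of the trajectories from $o$ to $x$ that have at most $n$ steps and do not return to $H$. An excursion with $l\ge2$ steps has $l-1\ge l/2$ intermediate points. Cut at one of them and reverse the second part. This gives
\[
z\Sigma_n'(z)\le z\epsilon+2\sum_{Hx\ne H}\Bigl(\sum_{h\in H}\mathsf e(hx)\Bigr)^2 .
\]
By the last exit decomposition, the inner sum is at most $\sum_{k\ge1}(z\epsilon)^kW_k(Hx)$. Here $W_k(Hx)$ is the sum of $\prod_{i=1}^k\g_{n,z}(h_i)$ over the simple words of length $k$ with $h_0=o$ and value in $Hx$.

Left multiplication by elements of $H$ turns these words into distinct simple words representing $x$. By Lemma \ref{count} there are at most $C^k$ of them. Cauchy--Schwarz and \eqref{l2} give
\[
\sum_{Hx}W_k(Hx)^2\le(8CC_0^2)^k .
\]
Therefore $\Sigma_n'(z)\le\epsilon+C\epsilon^2\le1$ for small $\epsilon$.

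\smallskip
\emph{Step 2: the walk induced on $H$ at $r=R$ has total mass one.} The $z_n$ decrease to some $z_*\ge1/2$, and $z_*+\Sigma_\infty(z_*)\le1$. By Step 1,
\[
1=z_n+\Sigma_n(z_n)\le z_*+\Sigma_\infty(z_*)+2(z_n-z_*).
\]
So $\nu=\nu_{\infty,z_*}$ is a symmetric probability measure. By \eqref{l2}, its Green function $\g=\g_{\infty,z_*}$ is bounded by $C_0$.

For $z>z_*$ we have $\nu_{\infty,z}\ge(z/z_*)\nu$. Since $H$ is amenable, $\nu$ has spectral radius one by Kesten's theorem. So $\g_{\infty,z}$ is infinite. Thus $R=(1+\epsilon)z_*$, and $\G_R(o,h)=\g(h)$ for $h\in H$.

\smallskip
\emph{Step 3: the two estimates.} A word representing $x$ has length at least $|\chi(x)|$. The last exit decomposition and Lemma \ref{count} give
\[
\G_R(o,x)\le C_0\sum_{k\ge|\chi(x)|}(CC_0\epsilon)^k\le Ce^{-|\chi(x)|}
\]
for small $\epsilon$.

Next apply the decomposition to an excursion to $h$, with its last step removed. This gives a relation $t_1h_1\cdots h_{k-1}t_k=h$ in which the intermediate cosets are distinct from each other and from $H$. By Lemma \ref{cycles},
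\[
\log(1+\|h\|)+\sum_i\log(1+\|h_i\|)\le Ck .
\]
So $\|h\|\le e^{Ck}$, and by \eqref{seq} there are at most $C^k$ such relations. Hence $\sum_h\|h\|\sigma_{\infty,z_*}(h)\le\sum_k(C\epsilon)^k$. We now fix $\epsilon$ so small that this is finite as well.

Let $\bar\nu$ be the average of $\nu$ and the point mass at $o$. Then $\sum_k\bar\nu^{*k}=2\g$. Since $\nu$ has finite first moment and $\nu\ge\mu_H/2$, the Fourier transform $\phi$ of $\bar\nu$ satisfies
\[
\max(0,1-C|\zeta|)\le\phi(\zeta)\le1-c|\zeta|^2\qquad(\zeta\in[-\pi,\pi]^5).
\]
Take $k=\ell^3$ in the formula $\bar\nu^{*k}(a_1^\ell)=(2\pi)^{-5}\int\phi(\zeta)^k\cos(\ell\zeta_1)\,d\zeta$. On $|\zeta|\le1/\ell$ the cosine is at least $1/2$, and this region contributes at least $ck^{-5}$. The rest contributes at most $e^{-c\ell}$ in absolute value. So $\g(a_1^\ell)\ge c\ell^{-15}$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.b]
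Put $x_n=b^{-N_n}$ and $y_n=s_0b^{-N_n}$. By Proposition \ref{floyd}, $\delta(x_n,y_n)\ge c>0$. By the first estimate of Proposition \ref{degenerate},
\[
d_R(x_n,o)+d_R(o,y_n)\ge2N_n-C .
\]

Apply the relations $U_0,\dots,U_{J_n-1}$ in turn. They write $s_0$ as a product of $3^{J_n}$ letters $s_{J_n}^{\pm1}$ and at most $C3^{J_n}$ labels and inverse labels, each of length at most $CJ_n$. These labels commute with $b$.

Conjugate this product by $b^{N_n}$ and use \eqref{conj}. The Harnack inequality gives $d_R(o,g)\le L|g|$ for all $g$. The second estimate of Proposition \ref{degenerate} gives $d_R(o,a_1^{2^{I_n}})\le CI_n$. Hence, by the triangle inequality and \eqref{par},
\[
d_R(x_n,y_n)=d_R(o,b^{N_n}s_0b^{-N_n})\le C\,3^{J_n}(N_{n-1}+I_n)\le N_n^{1/2+o(1)}.
\]
Thus $d_R(x_n,o)+d_R(o,y_n)-d_R(x_n,y_n)\to\infty$ while $\delta(x_n,y_n)\ge c$. So \eqref{AF} fails at $r=R$.
\end{proof}

\end{document}
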